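\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}

\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cH}{\mathcal H}
\newcommand{\Sp}{\operatorname{Sp}}\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pf}{\noindent{\slshape Proof}. --- }
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}

\title{Twisted cohomology of triple covers\\
{\large and symplectic, unitary and linear regular $\QQ(T)$-extensions
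with totally real fibers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize {\bfseries Summary. ---} For $q=2,4,8$ and all large $n$, the
groups $\Sp_{2n}(q)$ and $\SU_{2n}(q)$ are Galois groups of regular
extensions of $\QQ(T)$ with totally real fibers, and so is $\SL_{2n}(8)$.
For an arbitrary power $q$ of $2$, the same holds over a totally real
number field which does not depend on $n$.
\end{quote}

\section*{Introduction}

This paper is about the realization of finite simple groups as Galois
groups of totally real number fields. Serre observed that if every finite
group is a Galois group over $\QQ$, then every finite group is the group of
a totally real field (see \cite{KM}). So this question is part of the
inverse Galois problem. Covers with three branch points are of no use for
it, because they have totally real fibers only for cyclic and dihedral
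groups (see \cite[Chapter 8]{Se}). One needs a rational point on a
prescribed real component of a Hurwitz space of covers with more branch
points.

D\`ebes and Fried \cite{DF} proved that every finite group is regular over
the field of all totally real numbers, with a field of definition depending
on the group. Over $\QQ$, Hallouin and Riboulet-Deyris \cite{HR} found an
infinite family of Hurwitz curves of genus zero which gives totally real
fibers for symmetric and alternating groups. The totally real realizations
of groups of Lie type that we have found in the literature were obtained
one group at a time. Examples are $\mathrm{PGL}_2(11)$ and
$\mathrm{PSL}_3(3)$ by K\"onig \cite{Ko}, $\Sp_6(2)$ by Barth, K\"onig and
Wenz \cite{BKW}, and $\SL_2(13)$ and $\SL_2(19)$ by Karabiyik \cite{Kar}.
Infinite families of classical groups are known to be regular over $\QQ$
(see \cite{TV,DR}), but these results do not provide totally real fibers.
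We prove the following.

\begin{main}\label{A}
Let $q\in\{2,4,8\}$. Each of the groups
$$\Sp_{2n}(q)\ \ (n\ge5),\qquad \SU_{2n}(q)\ \ (n\ge11),\qquad
\SL_{2n}(8)\ \ (n\ge11)$$
is the Galois group of a regular extension of $\QQ(T)$ with totally real
fibers. In particular, each of these groups, and each of their simple
quotients, is the Galois group of infinitely many totally real number
fields.
\end{main}

\begin{main}\label{B}
For every power $q$ of $2$ there is a totally real number field $K$,
depending only on $q$, such that all the groups $\Sp_{2n}(q)$ for $n\ge5$,
$\SU_{2n}(q)$ for $n\ge11$ and, if $q\ge8$, $\SL_{2n}(q)$ for $n\ge11$ are
Galois groups of regular extensions of $K(T)$ with totally real fibers.
\end{main}

The model for our construction is the classical fact that a real curve with
the maximal number of ovals has a Jacobian whose $2$-torsion is real (see
\cite{GH}). That fact leads to subgroups of $\Sp_{2n}(2)$. To reach other
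fields and other types, we take the cohomology of a variable triple cover
with coefficients in a fixed local system of characteristic $2$. The local
system comes from a single rational point on a Hurwitz curve of dihedral
covers, which is a modular curve \cite{DF}. The triple covers have rational
parameter spaces for any number of branch points, so this one point serves
for all $n$. The method stops at $q=8$ over $\QQ$, because of Mazur's
theorem. It says nothing about odd characteristic or odd dimension.

The first section collects the results that we quote. The second is a
combinatoric study of a space of cocycles, on which we compute the actions
of braids and of complex conjugation. In the third we deduce the symplectic
case. The fourth treats the unitary and linear groups by deforming a
degenerate cover, in the manner of Harnack. The last one supplies the
elliptic curves.

\section{General framework}

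Throughout, $K$ is a totally real number field and $F$ is a finite field of
characteristic $2$. Tate twists of $F$ are trivial.

\subsection{Totally real fibers}

A regular Galois extension of $K(T)$ {\em has totally real fibers} if, for
each embedding $K\subset\RR$, the corresponding cover has only real points
above some non empty open interval. Hilbert's irreducibility theorem is
compatible with approximation at the real places. Such an extension
therefore has infinitely many linearly disjoint totally real
specializations with the same group.

\begin{fact}\label{line}
Let $\cV$ be an \'etale local system of $F$-vector spaces on a smooth
$K$-rational variety $\cP$, whose geometric and arithmetic monodromy groups
both equal $G$. Suppose that, for each embedding $K\subset\RR$, complex
conjugation acts trivially on the stalk of $\cV$ at some real point. Then
$G$ is the group of a regular extension of $K(T)$ with totally real fibers.
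\end{fact}

\pf The condition on the stalk is open in $\cP(\RR)$, so we may replace
$\cP$ by an open subset of an affine space. By Bertini's theorem, the
$G$-cover attached to $\cV$ is geometrically connected above a general
line. By weak approximation, there is such a line which is defined over $K$
and meets the given open set at each real place. \eop

\subsection{Parabolic cohomology}

We use the following facts, for which we refer to \cite{DW}. Consider a
local system on the punctured sphere, with stalk $M$ and branch cycles
$g_1,\dots,g_m$.

\smallskip
$\bullet$ A {\em parabolic cocycle} is a tuple of affine maps
$a_k:x\mapsto g_kx+z_k$ of $M$, each having a fixed point, with
$a_1\cdots a_m=1$. It is a coboundary if the $a_k$ have a common fixed
point. The quotient space is the parabolic cohomology, that is, the image
of $H^1_c$ in $H^1$.

$\bullet$ In an algebraic family in which the punctures stay distinct,
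these spaces form an \'etale local system. A loop in the base acts through
the usual action of its braid on the tuple $(a_k)$.

$\bullet$ If the local system is self-dual, Poincar\'e duality gives a non
degenerate bilinear form on the parabolic cohomology. This form is
invariant under the arithmetic monodromy.

\subsection{Groups generated by transvections}

Let $H\subset\SL(V)$ be generated by transvections
$T_\alpha=1+\Delta_\alpha\Phi_\alpha$, where $\Delta_\alpha\in V$ and
$\Phi_\alpha\in V^*$. Draw an arrow $\alpha\to\beta$ when
$\Phi_\beta(\Delta_\alpha)\ne0$. If the $\Delta_\alpha$ span $V$, if
$V^H=0$ and if this graph is strongly connected, then $H$ is irreducible.
Indeed, a non zero invariant subspace contains one $\Delta_\alpha$, and
then all of them.

The next theorem is due to Kantor \cite{Kan}, after Piper, Pollatsek and
Wagner. We use the formulation of \cite[\S1]{Eb}.

\begin{theo}\label{kantor}
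Let $H\subset\SL_d(F)$, $d>6$, be irreducible and generated by
transvections, and let $\FF_{q_0}$ be the field generated by its traces. Up
to conjugacy, $H$ is one of the following groups, in its natural
representation:
\begin{enumerate}
\item $\SL_d(q_0)$, $\SU_d(\sqrt{q_0})$, $\Sp_d(q_0)$ or
$\mathrm O^\pm_d(q_0)$;
\item a monomial group $C_m^{d-1}\rtimes\mathcal S_d$ with $m>1$ odd;
\item $\mathcal S_{d+1}$ or $\mathcal S_{d+2}$, with $q_0=2$.
\end{enumerate}
\end{theo}

In cases 2 and 3, each transvection induces a transposition. Two distinct
transvections commute exactly when their transpositions are disjoint.

\subsection{The fixed elliptic curve}\label{curve}

Let $N\ge3$ be odd and let $\zeta\in\overline{\FF}_2$ be a root of unity of
order $N$. In sections \ref{symp} and \ref{unit} we assume:

\medskip
\noindent$(E_N)$\quad {\em There is an elliptic curve $E$ over $K$, with
totally positive discriminant and with a point $P\in E(K)$ of order $N$.}
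\medskip

Put $B=E/\langle P\rangle$ and let $O$ be its origin. At a real place the
period lattice of $E$ is rectangular. The point $P$ has odd order, so it
lies on the identity component of $E(\RR)$. Hence, for some $\tau>0$,
\begin{equation}\label{unif}
E(\CC)=\CC/(N\ZZ+i\tau\ZZ),\qquad B(\CC)=\CC/(\ZZ+i\tau\ZZ),
\end{equation}
with the real structure $z\mapsto\bar z$. Thus $B(\RR)$ has two components
$B^0\ni O$ and $B^1$. The fibers of $E\to B$ above real points are totally
real, and the preimages of $B^0$ and of $B^1$ are connected.

\section{Combinatoric study of the cocycles}\label{comb}

\subsection{Description of the cocycles}\label{config}

Let $s\ne0$ be an element with $F=\FF_2(s)$. Let $W$ and $W'$ be planes
with bases $e_0,e_1$ and $e'_0,e'_1$. For $\varepsilon\in\{0,1\}$, define
linear forms by
$$\varphi_\varepsilon(e_\varepsilon)=0,\quad
\varphi_\varepsilon(e_{1-\varepsilon})=s,\qquad
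\varphi'_\varepsilon(e'_\varepsilon)=0,\quad
\varphi'_\varepsilon(e'_{1-\varepsilon})=1,$$
and involutions by $u_\varepsilon=1+e_\varepsilon\varphi_\varepsilon$ and
$u'_\varepsilon=1+e'_\varepsilon\varphi'_\varepsilon$. Put $M=W\otimes W'$.

Consider an ordered set of {\em strands}, divided into four consecutive
blocks
$$I_0,\quad J_0,\quad I_1,\quad J_1,$$
each of even positive size. Put $I=I_0\cup I_1$ and $J=J_0\cup J_1$. For
$i\in I_\varepsilon$ we write $e_i,\varphi_i$ for
$e_\varepsilon,\varphi_\varepsilon$, and set $g_i=u_\varepsilon\otimes1$.
For $j\in J_\eta$ we write $e'_j,\varphi'_j$ for $e'_\eta,\varphi'_\eta$,
and set $g_j=1\otimes u'_\eta$.

We place the strands in this order around $\PP^1(\RR)$. They occupy
distinct points, with $\mu=1$ or $\mu=2$ exceptions:

\smallskip
$\bullet$ the last strand $j_0$ of $J_0$ and the first strand $i_0$ of
$I_1$ share a point;

$\bullet$ if $\mu=2$, so do the last strand $i_1$ of $I_1$ and the first
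strand $j_1$ of $J_1$.
\smallskip

\noindent The other strands are called {\em free}. We assume that every
block contains a free strand.

Let $V$ be the parabolic cohomology of the local system whose branch cycle
at each point is the product of the $g_k$ located there. The standard loops
are based in the upper half plane. Each branch cycle $g$ satisfies
$\operatorname{rank}(g-1)=2$, and $M$ has neither invariants nor
coinvariants. Therefore
\begin{equation}\label{dim}
\dim V=2(\#I+\#J-\mu)-8 .
\end{equation}

Attach to the four blocks, in order, the subspaces
$$M_1=e_0\otimes W',\quad M_2=W\otimes e'_0,\quad M_3=e_1\otimes W',\quad
M_4=W\otimes e'_1 .$$
Let $U_\nu$ be the set of affine maps $x\mapsto x+\lambda(x)+z$, where
$z\in M_\nu$ and $\lambda:M/M_\nu\to M_\nu$ is linear. Composition adds the
pairs $(\lambda,z)$, so $U_\nu$ is an abelian group of exponent $2$.

Suppose for a moment that all the strands are separated. The translation
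parts of a parabolic cocycle are then $z_i=e_i\otimes w'_i$ and
$z_j=w_j\otimes e'_j$, with $w'_i\in W'$ and $w_j\in W$. The maps $a_k$ of
the $\nu$-th block lie in $U_\nu$, and their product is a translation. So
the space of parabolic cocycles is
$$Z=\Big\{(w'_i,w_j)\ :\ \sum_{i\in I}e_i\otimes w'_i+
\sum_{j\in J}w_j\otimes e'_j=0\Big\}.$$
The coboundary $\partial m$ of $m\in M$ has coordinates
$w'_i=(\varphi_i\otimes1)m$ and $w_j=(1\otimes\varphi'_j)m$.

For $i\in I$ and $j\in J$, let $\Delta_{ij}\in Z$ have coordinates
$w'_i=e'_j$, $w_j=e_i$, and zero elsewhere. Let $\Phi_{ij}$ be the linear
form $\varphi'_j(w'_i)+\varphi_i(w_j)$ on $Z$. It vanishes on coboundaries,
and
\begin{equation}\label{cartan}
\Phi_{ij}(\Delta_{kl})=
\begin{cases}
1&\text{if $i=k$ and $j,l$ lie in different blocks,}\\
s&\text{if $j=l$ and $i,k$ lie in different blocks,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

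\begin{lem}\label{merge}
With $\eta$ running over $0\le\eta<\mu$, we have
$$V=\Big(\bigcap_\eta\ker\Phi_{i_\eta j_\eta}\Big)\Big/
\Big(\partial M+\sum_\eta F\Delta_{i_\eta j_\eta}\Big).$$
\end{lem}

\pf Let $i$ and $j$ share a point. The condition $\Phi_{ij}=0$ means that
there is an $m$ with $w'_i=(\varphi_i\otimes1)m$ and
$w_j=(1\otimes\varphi'_j)m$. In other words, $a_i$ and $a_j$ have a common
fixed point. Their product is then an affine map with linear part $g_ig_j$
and with a fixed point, and every such map arises in this way. Its
translation part is $g_i(z_i+z_j)$. This is zero exactly when $z_i$ and
$z_j$ are the same multiple of $e_i\otimes e'_j$. \eop

\subsection{Braiding action}

Call a pair $(i,j)\in I\times J$ {\em admissible} if $j$ is free and if
either $i$ is free, or $i=i_\eta$ and $j\in J_\eta$ for some $\eta<\mu$. By
(\ref{cartan}), $\Delta_{ij}$ and $\Phi_{ij}$ then define a vector of $V$
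and a linear form on $V$.

On the circle, each block of $I$ is adjacent to each block of $J$. So an
admissible pair is joined by an arc which carries only strands of the
blocks of $i$ and $j$. Let $\beta_{ij}$ be the pure braid, supported in a
disc around this arc, in which $j$ travels below the arc, turns once around
the point carrying $i$, and comes back.

\begin{prop}\label{braid}
The braid $\beta_{ij}$ fixes the tuple $(g_k)$ and acts on $V$ by
$T_{ij}=1+\Delta_{ij}\Phi_{ij}$.
\end{prop}

\pf Let $i\in I_\varepsilon$ and $j\in J_\eta$. Two maps $a_k$ of the same
block commute. For $k\in I_\varepsilon$ and $l\in J_\eta$, the commutator
$[a_k,a_l]$ is the translation by
$$(g_k-1)z_l+(g_l-1)z_k=\Phi_{kl}(z)\,e_\varepsilon\otimes e'_\eta .$$
This translation commutes with all the maps of both blocks.

A pure braid supported in the disc conjugates each $a_k$ of the disc by a
word in these maps. For $l\ne k$, the exponent sum of $a_l$ in this word
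is, up to sign, the linking number of the strands $k$ and $l$. In
$\beta_{ij}$, the only linked strands from different blocks are $i$ and
$j$. Hence $a_i$ and $a_j$ are multiplied by $[a_i,a_j]$, and the other
maps do not change. \eop

\subsection{The monodromy group}

\begin{prop}\label{big}
If $\dim V>6$, the $T_{ij}$ attached to admissible pairs generate the
symplectic group of $V$ over $F$.
\end{prop}

\pf Let $H$ be the group they generate. We show that it is irreducible, and
then go through the list of theorem \ref{kantor}.

\smallskip
$\bullet$ {\em The admissible $\Delta_{ij}$ span $V$.} Take a representative
$z$ as in lemma \ref{merge}. Since $\varphi'_0,\varphi'_1$ are independent,
we can subtract a coboundary so that $w_{j_\eta}=0$ for $\eta<\mu$. The
condition $\Phi_{i_\eta j_\eta}(z)=0$ now gives $w'_{i_\eta}\in Fe'_\eta$.
We cancel this coordinate with a multiple of $\Delta_{i_\eta j}$, where
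$j\in J_\eta$ is free.

Now $z$ is supported on the free strands. Every block has a free strand, so
we can cancel all the remaining $w'_i$ with vectors $\Delta_{ij}$ having
$i$ and $j$ free. What is left satisfies $\sum_{j\in J_\eta}w_j=0$ for
$\eta=0,1$. It is therefore a combination of vectors
$\Delta_{ij}+\Delta_{il}$, with $i,j,l$ free and $j,l$ in the same block.

\smallskip
$\bullet$ {\em Irreducibility.} By (\ref{cartan}), all the arrows of the
graph of admissible pairs go both ways, and this graph is connected. In
particular each $T_{ij}$ is a non trivial transvection. The group $H$
preserves the Poincar\'e form, so $V^H$ is orthogonal to all the
$\Delta_{ij}$, and is zero. Thus $H$ is irreducible. As it preserves a
bilinear form, it is neither special linear nor unitary.

\smallskip
$\bullet$ {\em The field, and cases 2 and 3.} Choose free strands
$i\ne i'$ in $I_0$, $k\in I_1$, $j\in J_0$ and $l\in J_1$. The trace of
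$(T_{ij}-1)(T_{kj}-1)$ is $s^2$, which generates $F$.

The transvections $T_{ij}$, $T_{i'j}$, $T_{kl}$ commute with one another,
and none of them commutes with $T_{kj}$. They are distinct: among them,
only the second commutes with $T_{il}$, and only the first commutes with
$T_{i'l}$. A transposition cannot meet three disjoint transpositions, so
cases 2 and 3 are excluded.

\smallskip
$\bullet$ {\em The orthogonal groups.} We apply the test of
\cite[\S3]{Eb}. Suppose that $H$ preserves a quadratic form $Q$ with non
degenerate polar form $\langle\ ,\ \rangle$. Then $Q(\Delta_{ij})\ne0$ and
$\Phi_{ij}=\langle\,\cdot\,,\Delta_{ij}\rangle/Q(\Delta_{ij})$ for every
admissible pair. The matrix (\ref{cartan}) is symmetric and the graph is
connected, so all the $Q(\Delta_{ij})$ have the same value $\kappa\neq0$.

Let $l\in J_1$ be free. Since $\#I_0$ and $\#J_0$ are even,
$$\partial(e_1\otimes e'_1)=\sum_{j\in J_0}\Delta_{i_0j}+
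s\sum_{i\in I_0}\Delta_{il}.$$
In $V$, both the left side and the term $\Delta_{i_0j_0}$ vanish. The other
terms are admissible and pairwise orthogonal. Applying $Q$ gives
$$0=(\#J_0-1+s^2\,\#I_0)\,\kappa=\kappa,$$
a contradiction. \eop

\subsection{Complex conjugation action}

\begin{prop}\label{conj}
Suppose that the local system is defined over $\RR$, and that complex
conjugation acts trivially on its stalk at a real point between $J_1$ and
$I_0$. Then it acts trivially on $V$.
\end{prop}

\pf Take this real point as base point. A product $\gamma_1\cdots\gamma_k$
of the first standard loops is represented by a circle symmetric about the
real axis, so conjugation inverts it. These products generate the
fundamental group. Write $t_v$ for the translation by $v$. The class of a
cocycle is then fixed as soon as there is a $v\in M$ such that
\begin{equation}\label{invol}
(t_va_1\cdots a_k)^2=1\qquad\text{for all }k .
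\end{equation}
By lemma \ref{merge}, it is enough to find $v$ for a cocycle in $Z$, with
the strands separated.

The product of the $a_k$ of the $\nu$-th block is the translation by some
$b_\nu\in M_\nu$, and $b_1+b_2+b_3+b_4=0$. Let $v$ be the component of
$b_1$ along $e_0\otimes e'_1$. Then $v\in M_1\cap M_4$ and $v+b_1\in M_2$.
The vector $v+b_1+b_2$ lies in $M_2$. It equals $v+b_3+b_4$, so it has no
component along $e_0\otimes e'_0$, and hence lies in $M_3$. Finally
$v+b_1+b_2+b_3=v+b_4\in M_4$.

It follows that $t_va_1\cdots a_k\in U_\nu$ whenever $k$ is in the $\nu$-th
block. This proves (\ref{invol}). \eop

\section{Existence of totally real symplectic extensions}\label{symp}

In this section we assume $(E_N)$, put $F=\FF_2(\zeta+\zeta^{-1})$, and fix
$n\ge5$.

\subsection{The dihedral local system}

Let $x$ be a Weierstrass coordinate on $B$. The cover $E\to B\to\PP^1$ is
Galois over $K$. Its group $D_N$ is dihedral of order $2N$, generated by
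$-1$ and the translation by $P$. An embedding $D_N\subset\SL_2(F)$ gives a
self-dual local system $\cW_0$ of rank $2$ over $K$.

Fix a real place, and let $x_1<x_2<x_3$ and $\infty$ be the branch points.
In (\ref{unif}), the rectangle with vertices
$0,\ \frac{i\tau}2,\ \frac{1+i\tau}2,\ \frac12$ maps onto a half plane, and
its vertices map to $\infty,x_1,x_2,x_3$. The first two vertices are fixed
in $E$ by $z\mapsto-z$, and the last two by $z\mapsto1-z$.

These two involutions generate $D_N$. In a suitable basis they act as $u_1$
and $u_0$, where $s^2=\xi+\xi^{-1}$ for some $\xi$ of order $N$. So
$F=\FF_2(s)$. Thus $\cW_0$ is constant outside the two slits
$[-\infty,x_1]$ and $[x_2,x_3]$, and crossing them has the effect of $u_1$
and $u_0$ respectively. Complex conjugation is trivial on the stalks at the
real points outside the slits.

We now define a local system $\cW$, a set $\Sigma$ of $\mu$ rational
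singular points of $\cW$, and an even integer $r\ge4$.

\smallskip
$\bullet$ {\em If $n$ is odd}, we take $\cW=\cW_0$, $\Sigma=\{\infty\}$ and
$r=n+1$. At each real place, $I_0=\{x_2,x_3\}$ and $I_1=\{\infty,x_1\}$.

\smallskip
$\bullet$ {\em If $n$ is even}, we choose $\beta\in K$ and a rational
number $\gamma>0$ such that
$[\beta-2\gamma,\beta+2\gamma]\subset\left]x_1,x_2\right[$ at every real
place. We let $\cW$ be the pullback of $\cW_0$ by $x=\beta+\gamma(t+1/t)$,
and take $\Sigma=\{\infty,0\}$ and $r=n-2$. Each slit has two real
intervals as its preimage. The four singular points in $[-\infty,0]$ have
branch cycle $u_1$. They form $I_1$, whose first and last points are
$\infty$ and $0$. The four singular points in $\left]0,\infty\right[$ have
branch cycle $u_0$ and form $I_0$.

\subsection{The family of triple covers}

Let $\cH$ be the complex Hurwitz space of connected triple covers of the
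line with $r$ simple branch points, which include $\Sigma$ and no other
singular point of $\cW$. These covers have no automorphism, and $\cH$ is
\'etale over the configuration space of the $r-\mu$ remaining branch
points.

We recall the classical description of triple covers (see \cite{Mi}, and
\cite[\S2]{Wo} for an arbitrary base). Over any field of characteristic
zero, a triple cover of $\PP^1$ with $r$ simple branch points has an
equation
\begin{equation}\label{cubic}
c_0Y^3+c_1Y^2Z+c_2YZ^2+c_3Z^3=0 .
\end{equation}
The $c_k$ are forms of degrees $2a-b,\ a,\ b,\ 2b-a$, where $a\ge b$ and
$a+b=r/2$. The cover determines $(a,b)$, and it determines the equation up
to the action of the connected group
$\operatorname{Aut}(\OO(a)\oplus\OO(b))$. Call the cover {\em balanced} if
$a-b\le1$. The balanced covers form a dense open subset of the full Hurwitz
space \cite{Mar}. This subset is stable under $\mathrm{PGL}_2$, which is
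$2$-transitive on the line. So the balanced covers are also dense in $\cH$.

Let $\cP$ be the $K$-variety of balanced equations (\ref{cubic}) which
define a point of $\cH$, together with their double root at each point of
$\Sigma$.

\begin{fact}\label{param}
The variety $\cP$ is smooth and $K$-rational, and the map
$\pi_1(\cP(\CC))\to\pi_1(\cH)$ is onto.
\end{fact}

\pf A prescribed double root imposes two linear conditions on the $c_k$.
The $2\mu$ conditions are independent if $\mu=1$ or if all four degrees are
positive. The only other case is $r=6$, $\mu=2$, where the degrees are
$3,2,1,0$. There the conditions are dependent only if both double roots are
$Y=0$. This forces $c_3=0$, and the curve is then reducible.

So $\cP$ is open in a vector bundle over an open subset of $(\PP^1)^\mu$.
The map $\cP(\CC)\to\cH$ is dominant and has connected fibers, which gives
the second assertion. \eop

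Let $\cW'$ be the local system of $F$-valued functions of sum zero on the
fibers of the triple cover. It is self-dual. In the basis $e'_0=(1,1,0)$,
$e'_1=(0,1,1)$, the transpositions $(1\,2)$ and $(2\,3)$ act as $u'_0$ and
$u'_1$. Let $\cV$ be the local system on $\cP$ formed by the parabolic
cohomology of $\cW\otimes\cW'$.

\subsection{Totally real $\Sp_{2n}$-extensions}

\begin{theo}\label{thsp}
Assume $(E_N)$ and let $\FF_q=\FF_2(\zeta+\zeta^{-1})$. For every $n\ge5$,
$\Sp_{2n}(q)$ is the group of a regular extension of $K(T)$ with totally
real fibers.
\end{theo}

\pf Fix a real place. Choose blocks $J_0,J_1$ of real points, of sizes $2$
and $r-2$, placed relative to $I_0,I_1$ as in \S\ref{config}. The shared
points are those of $\Sigma$. Consider the triple cover with branch cycle
$(1\,2)$ at the points of $J_0$ and $(2\,3)$ at the points of $J_1$.

All the partial products of this tuple have square $1$. By the criterion of
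Fried and D\`ebes \cite{FD} (see also \cite[\S3]{HR}), the cover is defined
over $\RR$ and has totally real fibers between $J_1$ and $I_0$. The free
points of $J$ can move in an open subset of $\RR^{r-\mu}$, which is Zariski
dense. So we may assume that the cover is balanced. It then comes from a
real point of $\cP$.

The stalk of $\cV$ at this point is the space $V$ of section \ref{comb}.
Every block has a free strand, and (\ref{dim}) gives $\dim V=2n$ for both
parities of $n$. By proposition \ref{conj}, complex conjugation is trivial
on $V$.

Each braid $\beta_{ij}$ moves only a free point of $J$ and fixes the branch
cycles, so it is a loop in $\cH$. By fact \ref{param} and propositions
\ref{braid} and \ref{big}, the geometric monodromy group contains
$\Sp_{2n}(q)$. The arithmetic monodromy group preserves the Poincar\'e
form, so both groups equal $\Sp_{2n}(q)$. We conclude by fact \ref{line}.
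\eop

\section{Existence of totally real unitary and linear extensions}\label{unit}

In this section we assume $(E_N)$, put $F=\FF_2(\zeta)$, and fix $n\ge11$.

\subsection{Triple covers of the elliptic curve}

The cover $E\to B$ and the character $P\mapsto\zeta$ define a local system
$\cL$ of rank one on $B$, over $K$. It is non trivial on the torus
$B(\CC)$, so $H_*(B(\CC),\cL)=0$.

Write $n=a+b$, with $b$ even and $|a-b|\le2$. The four integers
$$(d_0,d_1,d_2,d_3)=(2a-b,\ a,\ b,\ 2b-a)$$
are at least $3$. We now read (\ref{cubic}) with
$c_k\in H^0(B,\OO(d_kO))$, and view the $c_k$ as functions on
$B\setminus\{O\}$. The equation defines a curve $X$ on the ruled surface
$S=\PP(\OO(aO)\oplus\OO(bO))$. Each $\OO(d_kO)$ is very ample, so this
linear system is very ample on $S$.

Let $\cP$ now be the space of its smooth members, an open subset of a
projective space over $K$. Let $\cV$ be the local system on $\cP$ with
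stalks
$$V=H^1(X,\cL)\simeq H_1(X,\cL),$$
and let $H$ be its geometric monodromy group.

\begin{lem}\label{lef}
The space $V$ has dimension $2n$. The group $H$ is irreducible and
generated by transvections.
\end{lem}

\pf We use the topology of a Lefschetz pencil (see \cite{La}). The group
$\pi_1(S)=\pi_1(B)$ is the quotient of $\pi_1(X)$ by the vanishing circles.
The group $\pi_1(\cP)$ is generated by mutually conjugate loops, which act
on $X$ by the Dehn twists along these circles.

In particular, $\cL$ is non trivial on $X$. The discriminant of
(\ref{cubic}) has degree $2n$, so $\dim V=2g(X)-2=2n$.

The local system $\cL$ is trivial along each vanishing circle. The circle
therefore gives classes $\Delta\in V$ and $\Delta^*\in H_1(X,\cL^{-1})$.
Its twist acts by $1+\Delta\Phi$, where $\Phi$ is the intersection with
$\Delta^*$. Since $H_1(S,\cL^{\pm1})=0$, the $\Delta$ span $V$ and the
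$\Phi$ span $V^*$. The twists are conjugate, so all of them are non trivial
transvections. A non zero invariant subspace contains some $\Delta$, and
then all of them. \eop

\subsection{Degenerate covers}

Suppose that $c_1$ and $c_2$ have $a$ and $b$ simple zeros on
$B\setminus\{O\}$. For $c_0=c_3=0$ we get the curve
$$X_0:\quad YZ\,(c_1Y+c_2Z)=0 .$$
We need two cases.

\smallskip
$\bullet$ If $c_1$ and $c_2$ have no common zero, $X_0$ is a union of three
sections. It has $n$ nodes, one above each zero of $c_1c_2$.

$\bullet$ If they have exactly one common zero, $X_0$ is a union of three
sections and a fiber. It has $n+1$ nodes, three of which lie on the fiber.
\smallskip

Let $X$ be a smooth member close to $X_0$. Each node $p$ gives a vanishing
circle $C_p\subset X$, and these circles are disjoint. The kernel of
$$\bigoplus_pH_1(C_p,\cL)=\bigoplus_p\cL_p\longrightarrow V$$
is the image of $H_2(X,\bigcup C_p;\cL)$. This last space is the sum of the
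spaces $H_2(D,\cL)$ over the components $D$ of $X_0$. A section contributes
nothing to it. A fiber contributes one relation, which involves all three
of its circles.

In the first case the map is therefore injective. The same holds for
$\cL^{-1}$. Dualizing and counting dimensions, we obtain an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\bigoplus_p\cL_p\longrightarrow V\longrightarrow
\bigoplus_p\cL_p\longrightarrow0 ,
\end{equation}
in which the map on the right is the intersection with the circles $C_p$.

\begin{prop}\label{group}
If $F=\FF_{q^2}$ and $\zeta^q=\zeta^{-1}$, the geometric and arithmetic
monodromy groups of $\cV$ both equal $\SU_{2n}(q)$. Otherwise both equal
$\SL_{2n}(F)$.
\end{prop}

\pf We begin with the first kind of degenerate cover, and keep $c_2$ fixed.
The zeros $p_1,\dots,p_a$ of $c_1$ have sum $O$. They range over a dense
Zariski open subset of $B^{a-1}$, whose fundamental group maps onto that of
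$B^{a-1}$. Let $\alpha\in\pi_1(B)$ have holonomy $\zeta$ on $\cL$. There is
a loop of functions $c_1$ along which $p_1,p_2,p_3$ follow the classes
$\alpha,\alpha,-2\alpha$, and the other zeros follow the trivial class.

Taking $c_0$ and $c_3$ to be small non zero constants, we get a loop in
$\cP$. Its monodromy preserves (\ref{seq}), and acts on each $\cL_p$ by the
holonomy along the path of $p$. So its characteristic polynomial is
$$(T-\zeta)^4\,(T-\zeta^{-2})^2\,(T-1)^{2n-6}.$$
Among the roots other than $1$, $\zeta$ is the only one of maximal
multiplicity. Hence the field of definition of $H$ is $F$, which is not
$\FF_2$. For the same reason $H$ is neither symplectic nor orthogonal, and
it can be unitary only if the involution of $F$ inverts $\zeta$.

Now take the second kind of degenerate cover. Near $X_0$, each node gives a
branch of the hypersurface of singular members. These branches are
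distinct, because a general singular member has only one node. So $H$
contains the twists along all the $n+1$ circles $C_p$. Their classes are
non zero and pairwise non proportional, for $\cL$ as well as for
$\cL^{-1}$. We thus have $n+1$ distinct commuting transvections. A monomial
group of degree $2n$ has at most $n$.

By theorem \ref{kantor}, $H$ is special linear or special unitary. If
$F=\FF_{q^2}$ and $\zeta^q=\zeta^{-1}$, Poincar\'e duality gives a non
degenerate sesquilinear form on $\cV$. In that case $H=\SU_{2n}(q)$, and
the arithmetic group lies in the full unitary group. In the other case
$H=\SL_{2n}(F)$.

It remains to compute the determinant of $\cV$. It is geometrically
trivial, so it is a character $\delta$ of
$\operatorname{Gal}(\overline K/K)$. The automorphism $-1$ of $B$ acts on
$\cP$ over $K$, and it exchanges $\cL$ and $\cL^{-1}$. It therefore pulls
$\cV$ back to its dual, so $\delta=\delta^{-1}$. As $F^*$ has odd order,
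$\delta=1$. \eop

\subsection{Real deformation}

\begin{prop}\label{real}
At each real place of $K$, there is a real point of $\cP$ at which complex
conjugation acts trivially on $V$.
\end{prop}

\pf Choose a real $c_1$ with $a$ simple zeros on $B^0\setminus\{O\}$.
Choose a real $c_2$ with $b$ simple zeros on $B^1$; this is possible
because $b$ is even. Then $c_2$ has constant sign on $B^0\setminus\{O\}$,
and $c_1$ has constant sign on $B^1$. Take for $c_0$ and $c_3$ small real
constants such that $c_0c_2>0$ on $B^0\setminus\{O\}$ and $c_3c_1>0$ on
$B^1$.

Near the node above a zero $p$ of $c_1$, put $z=Z/Y$. The curve $X$ has
equation $c_0+c_1z+c_2z^2+c_3z^3=0$. Since $c_0c_2(p)>0$, this equation has
no small real solution above $p$. So the two real half branches on the left
of $p$ are joined to each other, and so are the two on the right.

Hence, between two consecutive zeros $p,p'$ of $c_1$, the two real arcs of
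$X_0$ which join the nodes close up into an oval of $X$. This oval crosses
$C_p$ and $C_{p'}$ once each, and it meets no other vanishing circle. It
lies above an arc of $B^0$, so $\cL$ is trivial along it and it defines a
class in $V$. In the same way we get $b$ ovals above $B^1$.

Complex conjugation acts trivially on the stalks of $\cL$ at real points.
It fixes each oval pointwise and maps each $C_p$ to itself. Orientations
play no role in characteristic $2$, so it fixes all these classes.

Finally, these classes span $V$. The circles span the subspace in
(\ref{seq}). For suitable generators $l_1,\dots,l_a$ of the lines $\cL_p$
above $B^0$, the first $a$ ovals map in the quotient to
$$l_1+l_2,\quad l_2+l_3,\quad\dots,\quad l_a+\xi l_1 .$$
Here $\xi$ is the holonomy of $\cL$ along $B^0$, which has order $N$ by
\S\ref{curve}. The determinant of these vectors is $1+\xi\ne0$. The same
argument applies above $B^1$. \eop

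Fact \ref{line} and propositions \ref{group} and \ref{real} give:

\begin{theo}\label{thsu}
Assume $(E_N)$ and let $n\ge11$. Let $G=\SU_{2n}(q)$ if
$\FF_2(\zeta)=\FF_{q^2}$ and $N$ divides $q+1$, and let
$G=\SL_{2n}(\FF_2(\zeta))$ otherwise. Then $G$ is the group of a regular
extension of $K(T)$ with totally real fibers.
\end{theo}

\section{Choice of the elliptic curves}

Let $q$ be a power of $2$. For $N=q+1$ we have $\FF_2(\zeta)=\FF_{q^2}$ and
$\FF_2(\zeta+\zeta^{-1})=\FF_q$. Theorems \ref{thsp} and \ref{thsu} then
give $\Sp_{2n}(q)$ and $\SU_{2n}(q)$. For $N=q-1\ge7$ we have
$\FF_2(\zeta)=\FF_q$ and $N>\sqrt q+1$, so theorem \ref{thsu} gives
$\SL_{2n}(q)$. It remains to check $(E_N)$.

\medskip
\noindent{\slshape Proof of theorem \ref{A}}. --- We need $N=3,5,7,9$ over
$\QQ$. On the curve $y^2+4xy+y=x^3$, of discriminant $37$, the point
$(0,0)$ has order $3$. For the other values we use the Tate normal form
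$$y^2+(1-v)xy-uy=x^3-ux^2 .$$
The point $(0,0)$ has order $N$ for the following parameters (see
\cite{Ku}), and the discriminant is positive at the indicated value of $t$.
{\small
$$\begin{array}{|c|c|c|c|c|}
\hline
N&v&u&\text{discriminant}&t\\
\hline
5&t&t&t^5(t^2-11t-1)&12\\
7&t(t-1)&tv&t^7(t-1)^7(t^3-8t^2+5t+1)&8\\
9&t^2(t-1)&(t^2-t+1)v&t^9(t-1)^9(t^2-t+1)^3(t^3-6t^2+3t+1)&6\\
\hline
\end{array}$$}
\eop

\noindent{\slshape Proof of theorem \ref{B}}. --- For $N\ge5$, the pairs
$(E,P)$ are parameterized by the smooth geometrically irreducible curve
$Y_1(N)$ over $\QQ$. The real pairs with positive discriminant form an open
subset $\Omega$ of $Y_1(N)(\RR)$. It is not empty, as (\ref{unif}) shows.

We use the following consequence of a theorem of Moret-Bailly \cite{MB}.
Given a smooth geometrically irreducible $\QQ$-variety and a non empty open
set of its real points, there is an algebraic point all of whose conjugates
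lie in this set. Applied to $\Omega$, it shows that $(E_N)$ holds over some
totally real number field. We take for $K$ the compositum of the fields
obtained for $N=q+1$ and, if $q\ge8$, for $N=q-1$. \eop

By Mazur's theorem \cite{Maz}, $(E_N)$ fails over $\QQ$ for every odd
$N>9$. We do not know whether one can take $K=\QQ$ in theorem \ref{B} when
$q\ge16$.

\end{document}
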